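\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Asymptotically holomorphic polynomial-like maps]{A short proof of topological straightening for asymptotically holomorphic polynomial-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark, de Faria and van Strien proved that the deep renormalizations of an asymptotically holomorphic extension of a $C^{3+\alpha}$ unimodal map of bounded type are topologically conjugate to polynomials, have only repelling cycles, and have locally connected Julia sets. We give a short proof which starts from the real bounds and includes the complex bounds. We show that the renormalizations expand the metric $|dz|/|\im z|$, and that the preimages of the upper and lower half-planes shrink to points.
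\end{abstract}

\maketitle

\section{Introduction}

The theories of interval maps and of holomorphic maps meet in renormalization. The complex bounds of Sullivan \cite{Su}, later extended in \cite{LvS,LY}, turn a deep renormalization of a real analytic unimodal map into a polynomial-like map. The straightening theorem of Douady and Hubbard \cite{DH} then reduces its dynamics to that of a polynomial.

A map which is merely smooth can still be extended to the plane in an asymptotically holomorphic way, and Clark, van Strien and Trejo \cite{CvST} obtained complex bounds in that setting. The resulting polynomial-like maps are quasi-regular, but their iterates need not be uniformly so, and the straightening theorem does not apply to them. Clark, de Faria and van Strien \cite{CdFvS} showed that its topological consequences survive when the combinatorics is bounded. We give a new proof of their theorem; the terms are explained in \S\ref{sec:object}.

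\begin{mtheorem}
Let $f$ be a $C^{3+\alpha}$ unimodal map $(\alpha>0)$ whose critical point $0$ has even order $d$. Suppose that $f$ is infinitely renormalizable of bounded type, with periods $q_n$, and let $F$ be any $C^{3+\alpha}$ asymptotically holomorphic extension of $f$. For all large $n$ there are Jordan domains $0\in U_n\Subset V_n$ such that $G=F^{q_n}|_{U_n}$ satisfies the following.
\begin{enumerate}
\item $G:U_n\to V_n$ is a quasi-regular polynomial-like map of degree $d$.
\item All periodic points of $G$ are repelling.
\item The set $\mathcal K_G$ of non-escaping points equals its boundary $\mathcal J_G$.
\item Near $\mathcal J_G$, the map $G$ is topologically conjugate to a polynomial. It has no wandering domains.
\item $\mathcal J_G$ is locally connected.
\end{enumerate}
\end{mtheorem}

The proof in \cite{CdFvS} takes (1) from \cite{CvST}. It goes on to prove $C^2$ bounds for the complex renormalizations, estimates hyperbolic Jacobians by means of holomorphic motions, and builds puzzles from external rays. We need none of these steps. We quote only classical facts: those on interval maps in Theorem~\ref{thm:real}, basic quasiconformal theory in Lemma~\ref{lem:normal}, and the straightening theorem for holomorphic maps. In particular we assume neither complex bounds nor local connectivity for polynomials.

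Several ideas come from earlier work. The decision to base everything on expansion of a hyperbolic metric off the real axis is that of \cite{CdFvS}, and so is the use of moduli of annuli to bound a derivative. The link between the Schwarzian derivative and asymptotically holomorphic extensions is due to Graczyk, Sands and \'Swi\c{a}tek \cite{GSS}. Letting one passage near the critical point pay for the errors along a whole return is Kozlovski's idea \cite{Ko}. Complex bounds are obtained from a sector lemma and a $d$-th root, as in \cite{Su,LY}. Levin \cite{Le} recently proved them for the quadratic Epstein class by a compactness argument with towers. Our sector lemma also uses compactness, but only of interval maps. The tiles of \S\ref{sec:tiles} are a version of the chessboard studied by Buff \cite{Bu} for the Feigenbaum map. Spreading information by first landing maps is standard; see \cite{LvS,LY}.

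\subsection{Setting}\label{sec:object}

We write $z=x+iy$ and $\sigma(z)=|y|/|z|$, and $\D(a,r)$ for a round disk. \emph{Hyperbolic length} always refers to the metric $|dz|/|y|$ on $\C\setminus\R$. Unless we say otherwise, the constants $C,c>0$ and those implied by $\asymp$ depend only on $F$.

That the critical point of $f:I\to I$ has order $d$ means that $f=v\pm\varphi^d$ near $0$, where $v=f(0)$ and $\varphi$ is a local $C^2$ diffeomorphism. Reflecting if necessary, we take $v$ to be a maximum. Bounded type means that $2\le q_{n+1}/q_n\le N$ for some $N$. We may assume that $\alpha\le1$.

The extension $F$ is defined on a complex neighborhood of $I$ and is real on the real axis. In \cite{CdFvS} it is symmetric and quasi-regular, with dilatation $\mu_F=O(|y|^{2+\alpha})$. (Some such hypothesis is needed, as $F(z)=f(x)$ shows.) We do not require symmetry, and we assume only that
\begin{equation}\label{eq:ah}
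|\bar\partial F(z)|\le C\,\frac{|y|^{2+\alpha}}{|z|}\,|\partial F(z)|.
\end{equation}
For $d=2$ this also covers all extensions with $\bar\partial F=O(|y|^{2+\alpha})$. We shrink the domain so that $|\mu_F|\le1/2$; in particular $F$ is quasi-regular.

\subsection{Summary}

In \S\ref{sec:real} we choose an interval $T_n$ over which the $n$-th renormalization extends. In \S\ref{sec:metric} we show that a step of $F$ near the critical point expands hyperbolic length by a factor $e^{c\sigma(z)^2}$, while any other step contracts it by at most $e^{-Cy^2}$. In \S\ref{sec:complex} we deduce assertions (1) and (2), taking for $V_n$ a round disk with two wedges removed. In \S\ref{sec:tiles} we prove that the preimages of the two halves of $V_n$ shrink to points, which gives (3), (4) and (5).

\section{The real bounds}\label{sec:real}

The restriction of $F$ to $\R$ extends $f$ slightly beyond $I$. We continue it to a smooth unimodal map of a larger interval which sends the boundary into the boundary. Then an inverse branch of $f^k$ extends over any subinterval of $I$ which avoids $f(0),\dots,f^k(0)$.

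For $j$ modulo $q_n$, let $\Delta_{n,j}$ be the convex hull of $\{f^{j+kq_n}(0):k\ge0\}$. These intervals are pairwise disjoint, and $f(\Delta_{n,j})=\Delta_{n,j+1}$. The interval $\Delta_n=\Delta_{n,0}$ has endpoints $f^{q_n}(0)$ and $f^{2q_n}(0)$, and has $0$ in its interior. Put $\ell_n=|\Delta_n|$. Let $\varepsilon_j$ be the sign of $f^j(0)$; when $q_n\nmid j$, it depends only on $j$ modulo $q_n$. A \emph{homterval} is an interval on which all iterates are monotone.

\begin{theorem}\label{thm:real}
\leavevmode
\begin{enumerate}
\item[(i)] \emph{(Real bounds \cite{Su}, \cite[\S VI.2]{dMvS}.)} We have $\max_j|\Delta_{n,j}|\to0$ and $\ell_n\le C\ell_{n+1}$. Moreover $|(f^{q_n})'|\le C$ on $\Delta_n$, and $|f^i(0)|\ge c\ell_n$ for $0<i<q_{n+1}$.
\item[(ii)] \emph{(Koebe principle \cite[\S\S IV.1, IV.3]{dMvS}.)} Let $f^k:M\to T$ be a diffeomorphism, and let $J\subset T$ be an interval such that both components of $T\setminus J$ have length at least $\tau|J|$. If $\sum_{i<k}|f^i(M)|\le\Sigma$, or if the Schwarzian derivative satisfies $Sf^k\le0$ on $M$, then the inverse branch has distortion on $J$ bounded in terms of $\tau$, $\Sigma$ and $f$.
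\item[(iii)] \emph{(\cite{MMS}, \cite[Ch.~IV]{dMvS}.)} The map $f$ has no wandering intervals, and its non-repelling cycles have bounded period.
\item[(iv)] \emph{(\cite[\S\S II.3, II.4]{dMvS}.)} Some real polynomial $1-az^d$ has the same kneading sequence as $f$. Two unimodal maps with the same kneading sequence and no homtervals are conjugate, by an increasing homeomorphism, on the intervals bounded by the first two images of their critical points.
\end{enumerate}
\end{theorem}

A homterval either wanders or contains points attracted to a non-repelling cycle \cite[Lemma II.3.1]{dMvS}. Periods of points in $\Delta_n$ are multiples of $q_n$. So (iii) gives, for large $n$:
\begin{equation}\label{eq:homterval}
\Delta_n\text{ contains no homterval and no non-repelling periodic point.}
\end{equation}

For $n\ge2$, let $T_n$ be the component of $\R\setminus\{f^i(0):0<i<q_n\}$ containing $0$. Since $2q_{n-2}<q_n$, we have $\Delta_n\subset T_n\subset\Delta_{n-2}$.

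\begin{lemma}\label{lem:precritical}
There is $\eta\in(0,1)$ such that, on each side of $0$, the interval $T_n$ contains a point $s$ with $\dist(s,\partial T_n)\ge3\eta\ell_n$ and $f^j(s)=0$ for some $0<j<q_n$.
\end{lemma}

\begin{proof}
Write $q=q_n$. Let $f^i(0)$, with $0<i<q$, be an endpoint of $T_n$, and let $J$ be the interval joining it to $0$. Suppose that $0\notin f^j(J)$ for all $0<j<q$. Then $f^q$ is monotone on $J$, and $\varepsilon_j=\varepsilon_{j+i}$ for $0<j<q$. Letting $j$ run through the residues of $i,2i,3i,\dots$ until it reaches $q-i$, we find that $\varepsilon_i=\varepsilon_q$. Hence $J$ contains $f^q(0)$, and $f^q(J)\supset\Delta_n$. The endpoints $f^q(0)$ and $f^{q+i}(0)$ of $f^q(J)$ therefore have opposite signs. This contradicts $\varepsilon_{q+i}=\varepsilon_i=\varepsilon_q$.

So $f^j(s)=0$ for some $s\in J$ and $0<j<q$. As $s\in\Delta_{n-2}$, the time $j$ is a multiple of $q_{n-2}$, and $f^j$ is $C^{N^2}$-Lipschitz on $\Delta_{n-2}$. Since $i+j<q_{n+1}$, we get
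\[
c\ell_n\le|f^{i+j}(0)|\le C^{N^2}|f^i(0)-s|.
\]
The other endpoint of $T_n$ is at distance at least $c\ell_n$ from $0$, hence from $s$.
\end{proof}

Let $T_n'$ and $T_n''$ be the open intervals obtained from $T_n$ by cutting off $\eta\ell_n$ and $2\eta\ell_n$, respectively, at each end. The points $s$ lie outside $\Delta_n$, so $\Delta_n\subset T_n''\subset T_n'\subset T_n$.

For $1\le j\le q_n$, let $\Psi_j=\Psi_{n,j}$ be the inverse branch of $f^{q_n-j}$ taking $\Delta_n$ to $\Delta_{n,j}$. It extends over $T_n$. The interval $\Psi_j(T_n)$ contains no $\Delta_{n,i}$ other than $\Delta_{n,j}$, since $T_n$ contains none other than $\Delta_n$. Hence each point lies in at most three of the intervals $\Psi_j(T_n)$, and the Koebe principle gives
\begin{equation}\label{eq:koebe}
|\Psi_j'|\asymp\Lambda_j:=|\Delta_{n,j}|/\ell_n\qquad\text{on }\overline{T_n'}.
\end{equation}
We shall also use that $\Lambda_1\asymp\ell_n^{d-1}$ and that $\omega_n:=\sum_j|\Delta_{n,j}|^2\to0$.

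\section{Distortion of the hyperbolic metric}\label{sec:metric}

When $z$ and $\phi(z)$ are both non-real, the least factor by which $\phi$ stretches hyperbolic length at $z$ is
\[
E_\phi(z)=\frac{|\im z|}{|\im\phi(z)|}\,\min_{|\xi|=1}|D\phi(z)\xi|.
\]
Clearly $E_{\phi\circ\psi}\ge(E_\phi\circ\psi)\,E_\psi$.

\subsection{One step of the map}

Suppose that $\phi$ is $C^3$, real on $\R$, and $\bar\partial\phi=o(y^2)$. Then its cubic Taylor polynomial at a real point $x$ is holomorphic. If $\phi'(x)\ne0$, this gives
\[
\frac{\im\phi(x+iy)}{y}=\phi'-\tfrac16\phi'''y^2+o(y^2),\qquad
\partial\phi(x+iy)=\phi'+i\phi''y-\tfrac12\phi'''y^2+o(y^2),
\]
with derivatives taken at $x$. Hence, locally uniformly in $x$,
\begin{equation}\label{eq:taylor}
E_\phi(x+iy)=1-\tfrac13S\phi(x)\,y^2+o(y^2).
\end{equation}

For the power map, let $\theta=\arg z$. The ratio $\sin d\theta/\sin\theta$ is a sum of $d$ unit complex numbers, two of which are $e^{\pm i\theta}$. So its modulus is at most $d-2+2|\cos\theta|\le d-\sin^2\theta$, and
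\begin{equation}\label{eq:power}
E_{z^d}(z)=\frac{d\,|\sin\theta|}{|\sin d\theta|}\ge1+\frac{\sigma(z)^2}{d}.
\end{equation}

The usual extensions have the form $F=v-\psi^d$ near $0$, with $\psi$ a diffeomorphism to which \eqref{eq:taylor} applies. The next lemma is needed only because we allow an arbitrary extension.

\begin{lemma}\label{lem:normal}
Near $0$ we have $F=v-\psi^d$, where $\psi$ is a homeomorphism which fixes $0$, preserves each half-plane, and is $C^2$ off the real axis. For small $z$ and small real $a$,
\[
|\psi(z)-\psi(a)|\asymp|z-a|,\qquad|\im\psi(z)|\asymp|y|,\qquad E_\psi(z)\ge1-Cy^2/|z|.
\]
\end{lemma}

\begin{proof}
We take $\psi$ increasing on $\R$, so that it is determined there by $f$. The two half-planes can then be treated separately. So let $y>0$, and replace $F$ in the lower half-plane by its reflection.

Let $\chi$ be the quasiconformal homeomorphism of $\C$, fixing $0$ and $1$, whose dilatation $\mu$ equals $\mu_F$ on a small disk $\D(0,r_0)$ and vanishes elsewhere. It is symmetric and quasisymmetric, and $F=g\circ\chi$ on the disk with $g$ holomorphic \cite{AIM}. We use Teichm\"uller's inequality \cite[\S V.6]{LV}: if $\chi_1$ is a quasiconformal embedding of $A=\{r<|\zeta|<r'\}$ with $|\mu_{\chi_1}|\le1/2$, then
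\begin{equation}\label{eq:teich}
\Big|\operatorname{mod}\chi_1(A)-\log\frac{r'}{r}\Big|\le\iint_A\frac{|\mu_{\chi_1}(\zeta)|}{|\zeta|^2}.
\end{equation}

For annuli centered at a point $a\in[-1,1]$ the integral is uniformly bounded, because $|\mu(w)|\le C|w-a|$. With quasisymmetry this gives $|\chi(z)-\chi(a)|\asymp|z-a|$. Hence $\im\chi(z)=\dist(\chi(z),\R)\asymp y$. Since $v-f(a)\asymp a^d$, we can write $g=v-\kappa^d$ with $\kappa$ univalent and real near $0$, and $\kappa'(0)>0$. Put $\psi=\kappa\circ\chi$. By \eqref{eq:taylor} applied to $\kappa$, it remains to bound $E_\chi(z)$.

Let $m_z(w)=(w-z)/(w-\bar z)$ and $\hat\chi=m_{\chi(z)}\circ\chi\circ m_z^{-1}$. This is a homeomorphism of the unit disk fixing $0$. On $\D(z,y/2)$ we have $|g'\circ\chi|\ge cy^{d-1}$, so $\chi=g^{-1}\circ F$ is $C^2$ there, with derivatives bounded by a fixed power of $1/y$. Thus, for some fixed $M$,
\[
|\hat\chi(\zeta)|\le\|D\hat\chi(0)\|\,|\zeta|+y^{-M}|\zeta|^2\qquad(|\zeta|\le1/5).
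\]
Put $t=y^{M+2}$ and $t'=t\,(\|D\hat\chi(0)\|+y^2)$. The image of $\{t<|\zeta|<1\}$ under $\hat\chi$ contains $\{t'<|\zeta|<1\}$. Apply \eqref{eq:teich} and substitute $\zeta=m_z(w)$. Using \eqref{eq:ah} and $\im w\le|w-\bar z|$, and integrating over those $w\in\D(0,r_0)$ with $\im w>0$ and $|w-z|>ty$, we get
\[
\log\frac t{t'}\le\iint\frac{4y^2\,|\mu(w)|}{|w-z|^2|w-\bar z|^2}
\le Cy^2\iint\frac{y^\alpha+|w-z|^\alpha}{|w|\,|w-z|^2}.
\]
The region $|w|<|z|/2$ contributes $O(1/|z|)$ to the last integral. The rest contributes $O\big((1+y^\alpha\log\frac1{ty})/|z|\big)$, which is again $O(1/|z|)$. So $\|D\hat\chi(0)\|\ge1-Cy^2/|z|$. Finally,
\[
E_\chi(z)=\|D\hat\chi(0)\|\,\frac{1-|\mu(z)|}{1+|\mu(z)|}\ge1-Cy^2/|z|.\qedhere
\]
\end{proof}

Near $0$, the set $F^{-1}(\R)$ therefore consists of $2d$ arcs issuing from $0$, which we call \emph{arms}. Two of them are real. Since $\sigma(\psi(z))\asymp\sigma(z)$, the others lie in $\{\sigma\ge\delta_0\}$ for some $\delta_0\in(0,1)$. Let
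\[
\mathcal C_\pm=\{z:\ \pm\re z>0,\ \sigma(z)<\delta_0\}.
\]

\begin{proposition}\label{prop:step}
\leavevmode
\begin{enumerate}
\item[(a)] For small $z$ and small real $a$ we have
\begin{gather*}
|F(z)-v|\asymp|z|^d,\qquad|F(z)-f(a)|\le C(|z|+|a|)^{d-1}|z-a|,\\
|DF(z)\xi|\ge c|z|^{d-1}|\xi|,\qquad E_F(z)\ge e^{c\sigma(z)^2}.
\end{gather*}
\item[(b)] There is $\rho>0$ such that for each $a\in I\setminus\{0\}$ the local inverse of $F$ at $a$ extends to a diffeomorphism $\phi$ on $\D(f(a),\rho)\setminus[v,\infty)$. It sends non-real points to non-real points, omits the cone $\mathcal C_{-\operatorname{sign}a}$, and satisfies $E_F(\phi(w))\ge e^{-C(\im w)^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:normal} and \eqref{eq:power}. Indeed $|D\psi(z)\xi|\ge c|\xi|$ off the real axis, and $E_F\ge(1+c\sigma^2)(1-C|z|\sigma^2)$. For $a$ near $0$, the branch in (b) is $\psi^{-1}$ of a branch of $(v-w)^{1/d}$. Its range lies between the two arms adjacent to the real arm through $a$, and $E_F\ge1$ there by (a). Away from $0$, the map $F$ is a local diffeomorphism with $|\im F(z)|\asymp|y|$, and \eqref{eq:taylor} applies.
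\end{proof}

\subsection{From hyperbolic to Euclidean estimates}

The following version of Julia's lemma replaces the usual estimates for Poincar\'e neighborhoods.

\begin{lemma}\label{lem:julia}
Let $\phi$ be a $C^1$ map on a region in $\{|\im w|\le Y\}$, where $Y\le\infty$. Suppose that $\phi$ is real and conformal at real points, and non-real elsewhere. Put $\lambda(w)=|\im\phi(w)|/|\im w|$, and $\lambda=|\phi'|$ on $\R$. Assume that
\[
\|D\phi(w)\|\le e^{(\im w/Y)^2}\lambda(w).
\]
\begin{enumerate}
\item[(a)] If $w'$ lies on a vertical segment joining $\R$ to $w$ in the region, then $\lambda(w)\le e\,\lambda(w')$.
\item[(b)] Along a path of hyperbolic length $L$ in the region, $\lambda$ changes by a factor at most $e^{4L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=\im w$, say $y>0$. Since $|\nabla\im\phi|\le\|D\phi\|$, we have
\[
\partial_y\log\lambda\le\frac{e^{(y/Y)^2}-1}{y}\le\frac{2y}{Y^2},\qquad|\nabla\log\lambda|\le\frac{e+1}{y}.
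\]
Now integrate.
\end{proof}

\section{Complex bounds and expansion}\label{sec:complex}

\subsection{Pulling back a disk with two wedges removed}

Fix $R_0\ge2$ with $T_n\subset\D(0,R_0\ell_n/2)$ for all $n$. For $0<\delta\le1/2$ and $R\ge R_0$, let
\[
V_n=\D(0,R\ell_n)\cap\{z:\ \re z\in T_n'\ \text{ or }\ \sigma(z)>\delta\}.
\]
This is a star-shaped Jordan domain, and $\overline{V_n}\cap\R=\overline{T_n'}$.

\begin{proposition}\label{prop:pullback}
There are $B=B(\delta)\ge1$ and $b=b(\delta,R)>0$ such that the following holds for all large $n$. The maps $\Psi_j$ extend to diffeomorphisms on $\overline{V_n}$, with $F\circ\Psi_j=\Psi_{j+1}$, which send non-real points to non-real points. The functions $\lambda_j(w)=|\im\Psi_j(w)|/|\im w|$ satisfy
\[
\lambda_j\le B\Lambda_j,\qquad\|D\Psi_j\|\le eB\Lambda_j,\qquad\lambda_1\ge b\Lambda_1.
\]
\end{proposition}

\begin{proof}
Every point of $\overline{V_n}$ can be reached within $\overline{V_n}$ either by a vertical segment from $\overline{T_n'}$, or by a vertical segment from $0$ followed by an arc of a circle about $0$ in $\{\sigma\ge\delta\}$. The hyperbolic length of that arc is bounded in terms of $\delta$. So by \eqref{eq:koebe} and Lemma~\ref{lem:julia}, the first two estimates hold, with $B=B(\delta)$, as soon as
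\begin{equation}\label{eq:almost}
\|D\Psi_j(w)\|\le e^{(\im w/R\ell_n)^2}\lambda_j(w)\qquad\text{on }\overline{V_n}.
\end{equation}

We construct $\Psi_j$ and prove \eqref{eq:almost} by descending induction, starting from $\Psi_{q_n}=\mathrm{id}$. Suppose that this is done for all indices greater than $j$. The set $\Psi_{j+1}(\overline{V_n})$ contains $f^{j+1}(0)$, and its diameter is at most $2eBR|\Delta_{n,j+1}|$, which is less than $\rho$ for large $n$. Its real trace $f(\Psi_j(\overline{T_n'}))$ lies to the left of $v$. So we can compose $\Psi_{j+1}$ with the branch of Proposition~\ref{prop:step}(b) at $a=f^j(0)$, and this defines $\Psi_j$. Moreover
\begin{equation}\label{eq:errors}
\log E_{F^{q_n-j}}(\Psi_j(w))\ge-C\sum_{i>j}(\im\Psi_i(w))^2\ge-CB^2\omega_n\Big(\frac{\im w}{\ell_n}\Big)^2.
\end{equation}
This gives \eqref{eq:almost} once $CB^2R^2\omega_n\le1$.

For the lower bound, let $t=\ell_n/(4eB)$. The endpoints of the segment $\Delta_n+it$ are mapped by $\Psi_1$ to within $\Lambda_1\ell_n/4$ of the endpoints of $\Delta_{n,1}$, an interval of length $\Lambda_1\ell_n$. So at some point $w_0$ of the segment we have $\|D\Psi_1\|\ge\Lambda_1/2$, and hence $\lambda_1(w_0)\ge\Lambda_1/(2e)$. A point of $\overline{V_n}$ in the upper half-plane is either joined to $w_0$ in $\overline{V_n}$ by a path whose hyperbolic length is bounded in terms of $\delta$ and $R$, or lies vertically below such a point and above $\overline{T_n'}$. Now apply Lemma~\ref{lem:julia}. The lower half-plane is treated in the same way.
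\end{proof}

\begin{corollary}\label{cor:lipschitz}
If $n$ is large, $a\in\Delta_n$ and $|z-a|\le c\ell_n$, then $F^{q_n}(z)$ is defined and $|F^{q_n}(z)-f^{q_n}(a)|\le C|z-a|$.
\end{corollary}

\begin{proof}
Take $\delta=1/2$ and $R=R_0$, and put $a'=f^{q_n}(a)$, so that $\Psi_1(a')=f(a)$. For $w\in\D(a',\eta\ell_n)\subset V_n$, the proposition and \eqref{eq:koebe} give
\[
|\Psi_1(w)-f(a)|\ge\Lambda_1\max\{b|\im w|,\ c|\re w-a'|-eB|\im w|\}\ge c'\Lambda_1|w-a'|.
\]
So $\Psi_1(\D(a',r))\supset\D(f(a),c'\Lambda_1r)$ for $r<\eta\ell_n$. On the other hand, $|F(z)-f(a)|\le C\Lambda_1|z-a|$ by Proposition~\ref{prop:step}(a).
\end{proof}

\subsection{A sector lemma}

Say that $z$ \emph{follows the critical orbit up to time $q$} if, for $0<j<q$, the point $F^j(z)$ is defined and lies outside the cone $\mathcal C_{-\varepsilon_j}$.

\begin{lemma}\label{lem:sector}
There are $\delta\in(0,1/2]$ and a neighborhood of $0$ with the following property. If a point $z$ of this neighborhood follows the critical orbit up to time $q_n$, for some $n\ge2$, then $\re z\in T_n''$ or $\sigma(z)\ge2\delta$.
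\end{lemma}

\begin{proof}
Otherwise there is a sequence of points $z\to0$ with $\sigma(z)\to0$, each following the critical orbit up to some time $q_n$, and with $x=\re z\notin T_n''$. For each of them take $n$ minimal with $x\notin T_n''$. Then $n\to\infty$, and $x\in T_{n-1}''\subset\Delta_l$, where $l=n-3$. Lemma~\ref{lem:precritical} gives a point $s$ between $0$ and $x$, with $|x-s|\ge\eta\ell_n$, and a time $0<j<q_n$ with $f^j(s)=0$. As $s\in\Delta_l$, this time is a multiple of $q_l$.

Pass to a subsequence on which $p=q_n/q_l\le N^3$ and $i_0=j/q_l$ are constant, and rescale by $\ell_l$. By \eqref{eq:koebe}, the rescaled maps $f^{q_l}|_{\Delta_l}$ are compositions of $x^d$ with uniformly bi-Lipschitz maps. So we may assume that they converge to a map $\gamma$ which is injective on each side of $0$, and that the rescaled points $x$ and $s$ converge to $x_*$ and $s_*$. By Theorem~\ref{thm:real}(i), $\gamma^i(0)\ne0$ for $0<i<p$. Since $\gamma^{i_0}(s_*)=0$, the point $s_*$ lies strictly between $0$ and $x_*$.

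By Corollary~\ref{cor:lipschitz}, the rescaled points $F^{iq_l}(z)$ converge to $\gamma^i(x_*)$ for $0<i<p$. They avoid the cone opposite to $\gamma^i(0)$, so $\gamma^i(0)\,\gamma^i(x_*)\ge0$. By induction on $i<p$, the map $\gamma^i$ sends the interval between $0$ and $x_*$ homeomorphically onto an interval which does not have $0$ in its interior. This contradicts $\gamma^{i_0}(s_*)=0$.
\end{proof}

\subsection{Polynomial-like restrictions}

From now on $\delta$ is given by Lemma~\ref{lem:sector}. Let $U_n$ be the preimage of $\Psi_1(V_n)$ under $F$ near $0$. The Jordan domain $\Psi_1(V_n)$ contains $v$. So, by Lemma~\ref{lem:normal}, $U_n$ is a Jordan domain, and $F^{q_n}:\overline{U_n}\to\overline{V_n}$ is a covering of degree $d$, branched only at $0$.

On $\overline{V_n}$ we have $|\Psi_1-v|\le CBR\ell_n^d$. Hence $|z|\le C(BR)^{1/d}\ell_n$ on $\overline{U_n}$. Since $B$ does not depend on $R$ and $d\ge2$, we can now fix $R$ so large that, for all large $n$,
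\begin{equation}\label{eq:root}
\overline{U_n}\subset\D(0,R\ell_{n+1}/2).
\end{equation}
Consider the compact subset of $V_n$ given by
\[
W_n=\overline{\D(0,R\ell_n/2)}\cap\{z:\ \re z\in\overline{T_n''}\ \text{ or }\ \sigma(z)\ge2\delta\}.
\]

\begin{theorem}\label{thm:expansion}
For large $n$ we have $\overline{U_n}\subset W_n$, so that $G=F^{q_n}:U_n\to V_n$ is a quasi-regular polynomial-like map of degree $d$. Furthermore,
\begin{equation}\label{eq:expansion}
E_G(z)\ge e^{c\sigma(z)^2}\qquad\text{whenever }z\in\overline{U_n}\text{ and }G(z)\notin\R.
\end{equation}
In particular $SG\le0$ on $(U_n\cap\R)\setminus\{0\}$, and all periodic points of $G$ are repelling.
\end{theorem}

\begin{proof}
If $z\in\overline{U_n}$, then $F^j(z)\in\Psi_j(\overline{V_n})$ for $0<j<q_n$. So $z$ follows the critical orbit up to time $q_n$, by Proposition~\ref{prop:step}(b). Now Lemma~\ref{lem:sector} and \eqref{eq:root} give $z\in W_n$.

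Let $w=G(z)$. By Propositions~\ref{prop:pullback} and~\ref{prop:step}(a),
\[
b\Lambda_1|\im w|\le|\im F(z)|\le C|z|^{d-1}|y|\le C\ell_n^d\,\sigma(z),
\]
so $|\im w|/\ell_n\le C\sigma(z)$. Proposition~\ref{prop:step}(a) for the first step, and \eqref{eq:errors} for the remaining ones, give
\[
\log E_G(z)\ge c\sigma(z)^2-C\omega_n\sigma(z)^2.
\]
As $\omega_n\to0$, this proves \eqref{eq:expansion}. The sign of $SG$ follows from \eqref{eq:taylor}.

A non-real periodic point has a non-real orbit, and by \eqref{eq:expansion} the derivative of the return map lengthens every non-zero vector. At a real periodic point the derivative is conformal, and it is repelling by \eqref{eq:homterval}, since $T_n\subset\Delta_{n-2}$.
\end{proof}

\section{Tiles, straightening and local connectivity}\label{sec:tiles}

Fix a large $m$. Write $G:U\to V$ for $F^{q_m}:U_m\to V_m$, and put $u=G(0)$ and $p_n=q_n/q_m$. In this section constants may depend on $m$.

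\subsection{Tiles}

The real axis cuts $\overline V$ into two closed \emph{halves}. The arms cut $\overline U$ into closed \emph{sectors} $\Pi_1,\dots,\Pi_{2d}$, numbered counterclockwise from the positive axis. Each sector lies in one half, and is mapped by $G$ homeomorphically onto a half. Call the inverse map $\phi_i$. By \eqref{eq:expansion}, the maps $\phi_i$ do not increase hyperbolic length.

A sequence $(i_t)$ is \emph{admissible} if $\Pi_{i_{t+1}}\subset G(\Pi_{i_t})$ for all $t$. An admissible sequence $i_0,\dots,i_{k-1}$ defines a \emph{tile of depth $k$},
\[
\{z:\ G^t(z)\in\Pi_{i_t}\text{ for }0\le t<k\},
\]
which is the homeomorphic image of a half under $\phi_{i_0}\circ\dots\circ\phi_{i_{k-1}}$. The tiles of depth $k$ cover $G^{-k}(\overline V)$. The real trace of a sector is a point or an interval on which $G$ is monotone. By induction, the real trace of every tile is connected or empty.

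\begin{lemma}\label{lem:critical}
Let $n\ge m$, and let $Q$ be a tile of depth $p_n$.
\begin{enumerate}
\item[(a)] If $f^{q_n}(0)\in Q$, then $0\in Q$.
\item[(b)] If $0\in Q$, then $Q\subset W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J\subset\Delta_n$ join $0$ to $a=f^{q_n}(0)$. For $0\le t<p_n$, the interval $G^t(J)$ lies in one real arm, and $G^t(a)\ne0$. So any sector containing $G^t(a)$ contains $G^t(J)$. Hence $J\subset Q$.

(b) For $n=m$ this follows from $\overline U\subset W_m$. Assume it for $n$, and let $Q\ni0$ be a tile of depth $p_{n+1}$. Then $G^{p_n}(Q)$ is a tile of depth at least $p_n$ containing $f^{q_n}(0)$. By (a) and the inductive hypothesis, $F^{q_n}(Q)\subset V_n$. So the connected set $Q$ does not meet $\partial U_n$, and $Q\subset U_n\subset\D(0,R\ell_{n+1}/2)$.

By Lemma~\ref{lem:sector}, it remains to check that each $z\in Q$ follows the critical orbit up to time $q_{n+1}$. Let $0<j<q_{n+1}$, and write $j=tq_m+r$ with $0\le r<q_m$. If $r>0$, then $F^j(z)\notin\mathcal C_{-\varepsilon_j}$, because $G^t(z)\in\overline U$ follows the critical orbit up to time $q_m$ and $\varepsilon_j=\varepsilon_r$. If $r=0$, then $F^j(z)$ lies in a sector containing $f^j(0)\ne0$, and such a sector misses $\mathcal C_{-\varepsilon_j}$.
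\end{proof}

\begin{proposition}\label{prop:shrink}
The largest diameter of a tile of depth $k$ tends to $0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Fix an infinite admissible sequence $(i_t)$. Let $Q_t^k$ be the tile defined by $i_t,\dots,i_{t+k-1}$, and put $X_t=\bigcap_kQ_t^k$, so that $X_t=\phi_{i_t}(X_{t+1})$. By K\"onig's lemma it suffices to prove that $X_0$ is a point, or equivalently that some $X_t$ is a point.

\smallskip
\emph{Step 1: a criterion.} Call $t$ an \emph{$A$-good time} if there is a point $z_t$ with $\sigma(z_t)\ge1/A$ to which every point of $X_t$ can be joined, in $\overline V\setminus\R$, by a path of hyperbolic length at most $A$. We claim that if there are infinitely many $A$-good times, for some $A$, then $X_0$ is a point.

Indeed, take two points of $X_0$. Join their images at a late good time by a path of hyperbolic length at most $2A$, and pull this path back along $(i_t)$. Its length never increases. At each earlier good time $t$ the path lies within hyperbolic distance $3A$ of $z_t$, so $\sigma\ge c(A)$ along it. By \eqref{eq:expansion}, its length has been reduced by a definite factor at that step. So the two points are at hyperbolic distance zero.

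\smallskip
\emph{Step 2: a choice of intervals.} We show that either Step 1 applies, or there are a constant $L$ and a sequence of data $(k,p,J,T)$ with the following properties. Here $J\subset T\subset V\cap\R$ are intervals.
\begin{enumerate}
\item[(i)] $G^i(0)\notin T$ for $0<i<p$, and $0\notin Q_t^p$ for $t<k$.
\item[(ii)] Both components of $T\setminus J$ have length at least $|J|/L$.
\item[(iii)] Every point of $X_k$ can be reached from $J$, within $V$, by a vertical segment of length at most $L|J|$ followed by a non-real path of hyperbolic length at most $L$. Either piece may be trivial.
\item[(iv)] Along the sequence, $k\to\infty$ or $|T|\to0$.
\end{enumerate}

Suppose first that for every $n\ge m$ there is a $k$ with $0\in Q_k^{p_n}$. For large $n$, take the least such $k$, and put $p=p_n$, $J=\overline{T_n''}$ and $T=T_n$. By Lemma~\ref{lem:critical}(b), $X_k\subset W_n$. Property (iii) follows from the shape of $W_n$, and the other properties are clear.

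Otherwise there is $p=p_n$ such that $0\notin Q_t^p$ for all $t$. Some tile $Q$ equals $Q_k^{2p}$ for infinitely many $k$. If $Q$ misses $\R$, then these times are $A$-good for a fixed $A$, by compactness. So assume that $Q\cap\R\neq\emptyset$. If $Q$ contained $G^i(0)$ with $0<i<p$, then $Q^p_{k+p-i}$ would contain $G^p(0)=f^{q_n}(0)$, and hence $0$ by Lemma~\ref{lem:critical}(a). This is excluded. As $Q\cap\R$ is connected and compact, it has interval neighborhoods $J\Subset T\subset V\cap\R$ which avoid these points $G^i(0)$. Property (iii) holds because $Q$ is a compact subset of $V$.

\smallskip
\emph{Step 3: pulling back.} Consider one term of the sequence; the constants below do not depend on which. For $t\le k$ put $\Phi_t=\phi_{i_t}\circ\dots\circ\phi_{i_{k-1}}$, with $\Phi_k=\mathrm{id}$. These maps are defined on the half containing $\Pi_{i_k}$. We claim that
\begin{equation}\label{eq:avoid}
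u\notin\Phi_t(T)\qquad\text{for }1\le t\le k.
\end{equation}
Otherwise $0\in\Phi_{t-1}(T)\subset Q_{t-1}^{k-t+1}$, and $G^{k-t+1}(0)\in T$. By (i), the latter forces $k-t+1\ge p$. But then $0\in Q^p_{t-1}$, contrary to (i).

Let $j$ be the least index for which $\Phi_j(T)$ is real, and put $r=|\Phi_j(J)|$. By \eqref{eq:avoid}, $G^{k-j}:\Phi_j(T)\to T$ is a diffeomorphism, and its Schwarzian derivative is non-positive. The Koebe principle, applied to an interval midway between $J$ and $T$, gives
\begin{equation}\label{eq:space}
|\Phi_j'|\le Cr/|J|\ \text{ on }J,\qquad\dist\big(\Phi_j(J),\partial\Phi_j(T)\big)\ge cr.
\end{equation}
By Lemma~\ref{lem:julia} with $Y=\infty$, we have $\|D\Phi_j\|\le Cr/|J|$ along the paths in (iii). These paths have Euclidean length at most $C|J|$. Hence $\diam X_j\le Cr$.

Suppose that $j$ takes the same value for infinitely many terms. Then $r\to0$ along a subsequence of them. If $k$ is unbounded, this is because $\Delta_{m-2}$ contains no homterval. If $k$ is bounded, it is because $|T|\to0$. So $X_j$ is a point, and we are done.

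\smallskip
\emph{Step 4: leaving the real axis.} It remains to treat the case $j\to\infty$. We show that $j-1$ is then an $A$-good time for a fixed $A$, so that Step 1 completes the proof.

Put $\phi=\phi_{i_{j-1}}$. The interval $\Phi_j(T)$ avoids $u$, and its image under $\phi$ is not real. So this image lies in a non-real arm, where $\sigma\ge\delta_0$. By Proposition~\ref{prop:step}(a), and since $\Psi_{m,1}$ is a diffeomorphism, we have $|G(z)-u|\le C|z|^d$ and $|DG(z)\xi|\ge c|z|^{d-1}|\xi|$ on $\overline U$. Therefore
\begin{equation}\label{eq:log}
\frac{\|D\phi(w)\|}{|\phi(w)|}\le\frac C{|w-u|}.
\end{equation}
Call $\int|dz|/|z|$ the \emph{logarithmic length} of a path. It bounds the variation of $\sigma$ along the path, and in $\{\sigma\ge\delta_0/2\}$ it is comparable to hyperbolic length.

By \eqref{eq:avoid} and \eqref{eq:space}, $\dist(\Phi_j(J),u)\ge cr$. So by \eqref{eq:log} the arc $\Phi_{j-1}(J)$ has bounded logarithmic length, and hence bounded hyperbolic length.

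Now take a path as in (iii), and a small $\epsilon>0$. The part of its vertical segment below height $\epsilon|J|$ is mapped by $\Phi_j$ to a path of length at most $C\epsilon r$ starting on $\Phi_j(J)$. So it is mapped by $\Phi_{j-1}$ to a path of logarithmic length at most $C\epsilon$ starting on the arm. Fix $\epsilon$ so that this is less than $\delta_0/2$. The image then stays in $\{\sigma\ge\delta_0/2\}$ and has bounded hyperbolic length. The rest of the path has hyperbolic length at most $L+\log(L/\epsilon)$, and so does its image under $\Phi_{j-1}$. Thus every point of $X_{j-1}$ is joined to any chosen point of $\Phi_{j-1}(J)$ by a path in $\overline U\setminus\R$ of bounded hyperbolic length, as required.
\end{proof}

\subsection{Proof of the Main Theorem}

Assertions (1) and (2) are contained in Theorem~\ref{thm:expansion}. We prove the others for $G=F^{q_m}$ with $m$ large.

\smallskip
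\emph{Assertion (3).} We have $\mathcal K_G=\bigcap_kG^{-k}(\overline V)$. Every tile contains a preimage of a point of $\partial V$, and such a point escapes. By Proposition~\ref{prop:shrink}, $\mathcal K_G$ has empty interior. So $\mathcal K_G=\mathcal J_G$, and there are no wandering domains.

\smallskip
\emph{Assertion (4).} Let $\tilde f$ be the polynomial given by Theorem~\ref{thm:real}(iv). It is infinitely renormalizable with the same periods as $f$, and it is its own extension. So all of the above applies to it, and we mark the corresponding objects with a tilde. By \eqref{eq:homterval} and Theorem~\ref{thm:real}(iv), there is an increasing conjugacy $h:\Delta_m\to\tilde\Delta_m$ between $G$ and $\tilde G$. In particular the two maps fold in the same direction, so they have the same admissible sequences.

Choose a homeomorphism $H_0:\overline V\to\overline{\tilde V}$ which sends upper half to upper half and lower half to lower half, equals $h$ on $\Delta_m$, and satisfies
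\[
H_0=\tilde\phi_i\circ H_0\circ G\qquad\text{on }\Pi_i\cap\partial U.
\]
To do so, choose it first on $\partial V$, which determines it on $\partial U$. Then choose it on the real axis, and extend it to the four remaining Jordan domains by the Schoenflies theorem.

Define $H_{k+1}=\tilde\phi_i\circ H_k\circ G$ on $\Pi_i$, and $H_{k+1}=H_k$ on $\overline V\setminus U$. The definitions agree on the arms, because $H_k$ is increasing on $\R$ and $H_k(u)=\tilde u$. So $H_{k+1}$ is a homeomorphism with the same properties as $H_0$. By induction, for $l\ge k$ the map $H_l$ equals $H_k$ outside the tiles of depth $k$, and it sends each of these tiles onto the tile of $\tilde G$ defined by the same sequence.

By Proposition~\ref{prop:shrink}, applied to $\tilde G$ and to $G$, both $(H_k)$ and $(H_k^{-1})$ are uniformly Cauchy. The limit $H$ is therefore a homeomorphism, and $H\circ G=\tilde G\circ H$ on $\overline U$. Finally, $\tilde G$ is a holomorphic polynomial-like map. By the straightening theorem \cite{DH}, it is conjugate to a polynomial of degree $d$ on a neighborhood of its filled Julia set.

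\smallskip
\emph{Assertion (5).} The set $\mathcal K_{\tilde G}$ is connected, since the critical point does not escape, and it is symmetric about $\R$. Its intersection with either half is its image under the map $x+iy\mapsto x\pm i|y|$, and so is connected. Via $H$, the same holds for $\mathcal K_G$. If $Q$ is a tile of depth $k$, then $G^k$ maps $\mathcal K_G\cap Q$ homeomorphically onto the intersection of $\mathcal K_G$ with a half. So $\mathcal K_G\cap Q$ is connected. By Proposition~\ref{prop:shrink}, $\mathcal J_G=\mathcal K_G$ is a finite union of continua of arbitrarily small diameter. It is therefore locally connected.\qed

\end{document}
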